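\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}
\begin{document}

\title{Geometric entanglement of graph states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geometric entanglement $E_{g}(G)$ of the graph state of $G$ measures its
distance from the nearest product state. It is at most the vertex cover number
$\tau(G)$, but the known lower bounds leave its value undetermined even for
long odd cycles. We give an exact reduction that removes six consecutive
vertices of degree two from an arbitrary graph. It follows that
$E_{g}(C_{n})=\lceil n/2\rceil$ for every $n\geq7$, closing a gap left by
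Markham, Miyake and Virmani in 2007. It also follows that computing $E_{g}$ is
NP-hard, even for planar graphs of maximum degree three. A second construction
replaces each vertex of a graph $H$ by $t$ vertices and each edge by a random
bipartite graph; the resulting entanglement is asymptotic to $t\tau(H)$.
Consequently $E_{g}$ is as hard to approximate as $\tau$, under randomized
reductions. We give a polynomial-time algorithm that approximates $E_{g}$
within a factor of 2, which matches the hardness threshold for vertex cover.
The results apply equally to the relative entropy of entanglement and the
logarithmic robustness, and the algorithm applies to all qubit stabilizer states.

\bigskip

Keywords. graph state, stabilizer state, geometric measure, injective norm,
vertex weight, odd cycle, vertex cover, computational complexity

\bigskip

Mathematics Subject Classification. 81P42, 05C50, 68Q17
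\end{abstract}

\section{Introduction}

Seeking a measure of entanglement that makes sense for any number of parties,
Shimony \cite{Sh} and Wei and Goldbart \cite{WG} considered the largest overlap
of a pure state with a product state. The resulting geometric measure $E_{g}$
is of particular interest for graph states \cite{HEB}. Every stabilizer state
of qubits is locally equivalent to a graph state \cite{VDD}, and for these
states $E_{g}$ coincides with the relative entropy of entanglement and the
logarithmic global robustness \cite{HMMOV, MMV}. Markham, Miyake and Virmani
\cite{MMV} evaluated $E_{g}$ for several families of graphs by showing that a
lower bound given by a bipartition meets an upper bound given by a vertex
cover. The odd cycles were the one family in their paper for which the bounds
did not meet; they obtained only
$\lfloor n/2\rfloor\leq E_{g}(C_{n})\leq\lceil n/2\rceil$. Two questions arise:
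what is the entanglement of an odd cycle, and how hard is it to determine the
entanglement of a graph state in general?

\bigskip

We answer both questions. In Section 2 we express $E_{g}$ as an optimization
over vertex weights, and collect the elementary bounds. Section 3 contains an
exact reduction formula for a graph with six consecutive vertices of degree
two. In Section 4 the formula is used to show that $E_{g}$ equals the vertex
cover number $\tau$ for every sufficiently subdivided graph. In particular
$E_{g}(C_{n})=\lceil n/2\rceil$ for all $n\geq7$, and computing $E_{g}$ is
NP-hard for planar graphs of maximum degree three. In Section 5 we show that a
random $t$-fold blow-up of any graph $H$ has entanglement asymptotic to
$t\tau(H)$. In Section 6 we deduce that every inapproximability factor for
$\tau$ is also one for $E_{g}$, under randomized reductions, and we give a
deterministic algorithm that achieves the factor 2.

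\bigskip

Several earlier papers come close to these questions. Hajdu\v{s}ek and Murao
\cite{HM} study the graphs for which the two bounds of \cite{MMV} agree. Chen
\cite{Ch} evaluates $E_{g}$ for graphs with at most eight vertices, using
numerical iteration when the bounds differ. Dartois and Z\'{e}mor \cite{DZ}
give an exact formula for CSS states, which are locally equivalent to the states
of bipartite graphs, and show that it can be evaluated in polynomial time by
matroid intersection. Our results show that no such algorithm exists for all
stabilizer states unless $\mathrm{P}=\mathrm{NP}$. The corresponding
optimization is known to be NP-hard for arbitrary tensors \cite{HL}, but graph
states are very special tensors. Grier, Pashayan and Schaeffer \cite{GPS} have
recently studied the complexity of the discrete variant in which only products
of one-qubit stabilizer states are allowed. The discrete variant differs from
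$E_{g}$ already for $C_{5}$, and the main work below is to control all product
states.

\section{Weights and bounds}

All graphs are finite and simple, and all logarithms have base 2. The
independence number of $G$ is $\alpha(G)$, and its vertex cover number is
$\tau(G)=|V(G)|-\alpha(G)$. The adjacency matrix $A=A(G)$ is considered over
$GF(2)$. We write $A[R,S]$ for its submatrix with rows $R$ and columns $S$, and
$A[S]$ for $A[S,S]$. For $x\in\{0,1\}^{V(G)}$ let
$q(x)=\sum_{uv\in E(G)}x_{u}x_{v}$. If $G$ has $n$ vertices, its \emph{graph
state} is $2^{-n/2}\sum_{x}(-1)^{q(x)}|x\rangle$.

We regard vectors in $\mathbb{C}^{2}$ as functions on $GF(2)=\{0,1\}$. The
Euclidean norm is $\Vert f\Vert$, and $\Vert f\Vert_{1}=|f(0)|+|f(1)|$. The
vector $\hat{f}$ is given by $\hat{f}(j)=f(0)+(-1)^{j}f(1)$, so that
$\Vert\hat{f}\Vert=\sqrt{2}\,\Vert f\Vert$.

\begin{definition}
A \emph{weighting} $w$ of $G$ assigns a vector $w_{v}\in\mathbb{C}^{2}$ to each
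vertex $v$. It is a \emph{unit weighting} if every $\Vert w_{v}\Vert$ is 1. Let
\[
Z(G,w)=\sum_{x\in\{0,1\}^{V(G)}}(-1)^{q(x)}\prod_{v\in V(G)}w_{v}(x_{v}),
\]
and let $\mu(G)$ be the maximum of $|Z(G,w)|^{2}$ over all unit weightings. The
graph with no vertices has $\mu=1$.
\end{definition}

Unit weightings correspond to product states, so the largest squared overlap of
the graph state with a product state is $2^{-n}\mu(G)$.

\begin{definition}
The \emph{geometric entanglement} of an $n$-vertex graph $G$ is
$E_{g}(G)=n-\log\mu(G)$.
\end{definition}

The two propositions of this section are standard in substance \cite{MMV, RP}.
We give proofs because we need them in this form. In part (c) of the first one,
a pendant vertex is removed by changing the weights of its neighbor; compare the
pendant vertex reductions of Traldi \cite{Tr} for interlace polynomials.

\begin{proposition}
\label{basic}Let $a$ be a vertex of $G$.

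(a) $\mu(G-a)\leq\mu(G)$. If $\Vert w_{v}\Vert=1$ for all $v\neq a$ then
$|Z(G,w)|\leq\Vert w_{a}\Vert_{1}\sqrt{\mu(G-a)}$.

(b) If $a$ is isolated then $\mu(G)=2\mu(G-a)$.

(c) If $b$ is a vertex whose only neighbor is $a$ then $\mu(G)=2\mu(G-a-b)$.

(d) $\mu(G)\geq2^{\alpha(G)}$; that is, $E_{g}(G)\leq\tau(G)$.
\end{proposition}

\begin{proof}
The terms of $Z(G,w)$ with $x_{a}=j$ add up to $w_{a}(j)Z(G-a,w^{j})$, where
$w^{j}$ is obtained by multiplying $w_{v}(1)$ by $(-1)^{j}$ for every neighbor
$v$ of $a$. This does not change any norm. The second assertion of (a) follows,
and the first follows by taking $w_{a}=(1,0)$.

An isolated vertex $a$ contributes the factor $w_{a}(0)+w_{a}(1)$, whose
largest modulus is $\sqrt{2}$. This gives (b), and (d) follows from (a) and (b).

In (c), summing over $x_{b}$ removes $b$ and replaces $w_{a}$ with the vector
$j\mapsto w_{a}(j)\hat{w}_{b}(j)$. By the Cauchy--Schwarz inequality this vector
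has $\Vert\cdot\Vert_{1}\leq\sqrt{2}$, so (a) gives
$\mu(G)\leq2\mu(G-a-b)$. Conversely, $\mu(G)\geq\mu(G-a)=2\mu(G-a-b)$.
\end{proof}

We call a set $R\subseteq V(G)$ \emph{full} if the rows of $A[R,V(G)-R]$ are
linearly independent.

\begin{proposition}
\label{rank}Let $G$ have $n$ vertices.

(a) If $R$ is full then $\mu(G)\leq2^{n-|R|}$.

(b) If $S\subseteq V(G)$ and $D$ is a diagonal matrix over $GF(2)$ such that
$A[S]+D$ has nullity $\nu$, then $\mu(G)\geq2^{\nu}$.
\end{proposition}

\begin{proof}
For (a), let $B=A[R,V(G)-R]$. If $w$ is a unit weighting then
\[
Z(G,w)=\sum_{y,z}\phi(y)(-1)^{y^{T}Bz}\psi(z),
\]
where $y$ and $z$ range over $\{0,1\}^{R}$ and $\{0,1\}^{V(G)-R}$, and the unit
vectors $\phi$ and $\psi$ incorporate the weights and the edges within the two
sides. The rows of the matrix $((-1)^{y^{T}Bz})$ are orthogonal, because the
vectors $y^{T}B$ are distinct. Each has squared norm $2^{n-|R|}$, and (a) follows.

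For (b), Proposition \ref{basic} (a) allows us to assume $S=V(G)$. Regard the
diagonal entries $d_{v}$ of $D$ and the coordinates $x_{v}$ as integers in
$\{0,1\}$, and let $\chi(x)=(-1)^{q(x)}\prod_{v}i^{d_{v}x_{v}}$. With $x+y$
computed over $GF(2)$,
\[
\chi(x+y)=\chi(x)\chi(y)(-1)^{x^{T}(A+D)y}.
\]
Hence $\chi$ is a character of $K=\ker(A+D)$, and there is a vector $b$ such that
$\chi^{\prime}(x)=\chi(x)(-1)^{b\cdot x}$ is identically 1 on $K$. The unit
weighting $w_{v}=(1,(-1)^{b_{v}}i^{d_{v}})/\sqrt{2}$ has
\[
|Z(G,w)|^{2}=2^{-n}\sum_{x,y}\chi^{\prime}(x+y)\overline{\chi^{\prime}(x)}
=2^{-n}\sum_{y}\chi^{\prime}(y)\sum_{x}(-1)^{x^{T}(A+D)y}=|K|=2^{\nu},
\]
as required.
\end{proof}

A full set has at most $n/2$ elements. Proposition \ref{rank} (a) therefore
cannot give a lower bound on $E_{g}$ larger than $\lfloor n/2\rfloor$, and this
is the reason it fails to settle the odd cycles.

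\section{Thread reductions}

\begin{definition}
A \emph{thread} in $G$ is a walk $u,p_{1},\ldots,p_{6},v$ in which
$p_{1},\ldots,p_{6}$ are distinct vertices of degree two and
$u,v\notin\{p_{1},\ldots,p_{6}\}$. The ends $u$ and $v$ may be equal or adjacent.
\end{definition}

The next theorem says that a thread has the same effect on $\mu$ that an edge
has on the independence number: one of its ends must be given up. Nothing is
assumed about the rest of the graph.

\begin{theorem}
\label{thread}If $u,p_{1},\ldots,p_{6},v$ is a thread in $G$ and
$G_{0}=G-p_{1}-\cdots-p_{6}$, then
\[
\mu(G)=8\max\{\mu(G_{0}-u),\ \mu(G_{0}-v)\}.
\]
\end{theorem}

\begin{proof}
Let $m=\max\{\mu(G_{0}-u),\mu(G_{0}-v)\}$. Deleting $u,p_{2},p_{4},p_{6}$ from
$G$ leaves $G_{0}-u$ together with three isolated vertices, so
$\mu(G)\geq8\mu(G_{0}-u)$ by Proposition \ref{basic}. By symmetry,
$\mu(G)\geq8m$.

For the reverse inequality, fix a unit weighting $w$ and abbreviate $w_{p_{i}}$
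to $w_{i}$. For $j,k\in GF(2)$ let $F(j,k)$ be the sum of the terms of
$Z(G_{0},w)$ with $x_{u}=j$ and $x_{v}=k$. (If $u=v$ then $F(j,k)=0$ for
$j\neq k$.) For $d\in GF(2)$ let $F_{d}$ be the vector $j\mapsto F(j,j+d)$.

\bigskip

Step 1. We claim that for all $j$ and $k$,
\begin{equation}
\Vert F(j,\cdot)\Vert_{1}\leq|w_{u}(j)|\sqrt{m},\qquad
\Vert F(\cdot,k)\Vert_{1}\leq|w_{v}(k)|\sqrt{m}, \label{rows}
\end{equation}
and that
\begin{equation}
\Vert F_{0}\Vert+\Vert F_{1}\Vert\leq\sqrt{m}. \label{diagonals}
\end{equation}
If $u=v$ these follow from the inequality $|F(j,j)|\leq|w_{u}(j)|\sqrt{m}$,
which holds as in the proof of Proposition \ref{basic} (a).

If $u\neq v$ then $F(j,k)=w_{u}(j)w_{v}(k)M_{jk}$, where the $2\times2$ matrix
$M$ does not depend on $w_{u}$ or $w_{v}$. For every unit vector $z$, the sum
$\sum_{k}z(k)M_{jk}$ is the value of $Z$ on a unit weighting of $G_{0}-u$. Thus
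each row of $M$ has norm at most $\sqrt{m}$, and likewise so does each column.
The Cauchy--Schwarz inequality now gives (\ref{rows}). Next let
\[
c_{d}=\max_{j}|M_{j,j+d}|\qquad\text{and}\qquad
\lambda_{d}=\Big(\sum_{j}|w_{u}(j)w_{v}(j+d)|^{2}\Big)^{1/2}.
\]
A diagonal entry and an off-diagonal entry of a $2\times2$ matrix always share a
row or a column, so $c_{0}^{2}+c_{1}^{2}\leq m$. Also
$\lambda_{0}^{2}+\lambda_{1}^{2}=1$. Hence
$\Vert F_{0}\Vert+\Vert F_{1}\Vert\leq c_{0}\lambda_{0}+c_{1}\lambda_{1}
\leq\sqrt{m}$, which is (\ref{diagonals}).

\bigskip

Step 2. Let $f=\hat{w}_{1}$ and $g=\hat{w}_{6}$, so that
$\Vert f\Vert=\Vert g\Vert=\sqrt{2}$. For $s,t\in GF(2)$ define
\begin{align*}
Y(s,t) & =\sum_{j,k}F(j,k)f(s+j)g(t+k),\\
P(s,t) & =\sum_{y,z\in GF(2)}(-1)^{sy+yz+zt}w_{3}(y)w_{4}(z).
\end{align*}
Grouping the terms of $Z(G,w)$ according to $s=x_{p_{2}}$ and $t=x_{p_{5}}$ gives
\[
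Z(G,w)=\sum_{s,t}w_{2}(s)w_{5}(t)P(s,t)Y(s,t).
\]
By the Cauchy--Schwarz inequality,
\[
|Z(G,w)|^{2}\leq\sum_{s,t}|P(s,t)|^{2}\,|Y(s,t)|^{2}.
\]
The four numbers $|P(s,t)|^{2}$ add up to 4, by Parseval's identity. Each is at
most $\mu(K_{2})=2$, because $P(s,t)$ is the value of $Z$ on a unit weighting of
$K_{2}$. Consequently $|Z(G,w)|^{2}$ is at most twice the sum of the two largest
of the numbers $|Y(s,t)|^{2}$.

\bigskip

Step 3. It remains to show that any two of the four values of $Y$ form a vector
of norm at most $2\sqrt{m}$. We use the convolution
$(a\ast b)(s)=\sum_{j}a(j)b(s+j)=(b\ast a)(s)$, which satisfies
$\Vert a\ast b\Vert\leq\Vert a\Vert_{1}\Vert b\Vert$ by the triangle inequality.

If the two values have the same $s$, they form the vector
$\sum_{j}f(s+j)\,(F(j,\cdot)\ast g)$. By (\ref{rows}) its norm is at most
\[
\sum_{j}|f(s+j)|\,|w_{u}(j)|\,\sqrt{m}\,\Vert g\Vert
\leq\Vert f\Vert\,\Vert g\Vert\sqrt{m}=2\sqrt{m}.
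\]
The case in which they have the same $t$ is symmetric. Otherwise they form the
vector $s\mapsto Y(s,s+e)$ for some $e\in GF(2)$. This vector is
$F_{0}\ast h_{0}+F_{1}\ast h_{1}$, where $h_{d}(j)=f(j)g(j+d+e)$. As
$\Vert h_{d}\Vert_{1}\leq\Vert f\Vert\,\Vert g\Vert=2$, its norm is at most
$2\sqrt{m}$ by (\ref{diagonals}).

Steps 2 and 3 together give $|Z(G,w)|^{2}\leq8m$.
\end{proof}

The constraints on the numbers $|P(s,t)|^{2}$ in Step 2 describe, up to scaling,
the octahedron of separable Bell-diagonal states \cite{HH}.

The analogue of Theorem \ref{thread} for four vertices of degree two, with 4 in
place of 8, is false. It would give $E_{g}(C_{5})=3$, whereas $C_{5}$ has a
product state showing that $E_{g}(C_{5})<2.93$ \cite{Ch}.

\section{Cycles and subdivisions}

\begin{theorem}
\label{cover}Suppose every cycle of $G$ has length at least seven and contains
six consecutive vertices whose degree in $G$ is two. Then $E_{g}(G)=\tau(G)$.
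\end{theorem}

\begin{proof}
By Proposition \ref{basic} (d) it is enough to prove
$\mu(G)\leq2^{\alpha(G)}$. The hypothesis is inherited by induced subgraphs, so
we may use induction on the number of vertices. The graph with no vertices
satisfies the inequality.

A nonempty forest has an isolated vertex $a$, or a vertex $b$ with a single
neighbor $a$. In these two cases $\alpha(G)\geq1+\alpha(G-a)$ and
$\alpha(G)\geq1+\alpha(G-a-b)$, respectively, and Proposition \ref{basic} (b)
or (c) applies.

If $G$ has a cycle then it has a thread. In the notation of Theorem
\ref{thread}, we may add $p_{1},p_{3},p_{5}$ to any independent set of
$G_{0}-u$, and $p_{2},p_{4},p_{6}$ to any independent set of $G_{0}-v$. Hence
\[
\mu(G)\leq8\max\{2^{\alpha(G_{0}-u)},2^{\alpha(G_{0}-v)}\}\leq2^{\alpha(G)},
\]
by Theorem \ref{thread} and the inductive hypothesis.
\end{proof}

\begin{corollary}
\label{cycles}If $n\geq7$ then $E_{g}(C_{n})=\lceil n/2\rceil$.
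\end{corollary}

For odd $n\geq7$, then, the upper bound of \cite{MMV} is the correct one, and it
is also the value of the relative entropy of entanglement and the logarithmic
robustness. The two shorter odd cycles are exceptions: $E_{g}(C_{3})=1$ by
Proposition \ref{rank}, and $C_{5}$ was mentioned above.

Corollary \ref{cycles} also closes the corresponding gap in \cite{MMV}
concerning local discrimination. It is shown there that the largest number of
states of the graph basis of $G$ that can be distinguished perfectly by local
operations and classical communication lies between $2^{\alpha(G)}$ and
$\mu(G)$. For $C_{n}$ with $n\geq7$ this number is therefore
$2^{\lfloor n/2\rfloor}$.

\begin{corollary}
\label{nphard}(a) It is NP-hard to compute $E_{g}(G)$ with additive error less
than $1/2$, even if $G$ is planar and has maximum degree three.

(b) There is an $\varepsilon>0$ such that it is NP-hard to estimate $E_{g}(G)$
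within a factor of $1+\varepsilon$, even if $G$ has maximum degree three.
\end{corollary}

\begin{proof}
Given a graph $H$, obtain $G$ by inserting six new vertices into every edge.
Inserting two new vertices into an edge increases the vertex cover number by
exactly one \cite{Po}, so Theorem \ref{cover} gives
\[
E_{g}(G)=\tau(G)=\tau(H)+3|E(H)|.
\]
Computing $\tau(H)$ is NP-hard for planar graphs of maximum degree three
\cite{GJ}, and (a) follows.

If $H$ has maximum degree three then $|E(H)|\leq3\tau(H)$. An estimate of
$E_{g}(G)$ within a factor of $1+\varepsilon$ thus yields an estimate of
$\tau(H)$ within a factor of $1+10\varepsilon$. This is NP-hard for small
$\varepsilon$, because vertex cover is APX-hard for cubic graphs \cite{AK}.
\end{proof}

\section{Random blow-ups}

The term $3|E(H)|$ in the proof of Corollary \ref{nphard} prevents us from
obtaining a large inapproximability factor by subdividing edges. In this section
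we use a construction in which the edges of $H$ require no vertices of their own.

\begin{definition}
Let $H$ be a graph and $t$ a positive integer. The \emph{random $t$-fold
blow-up} of $H$ has vertex set $V(H)\times\{1,\ldots,t\}$. Each pair
$\{(a,i),(b,j)\}$ with $ab\in E(H)$ is an edge with probability $1/2$,
independently of the others, and there are no other edges.
\end{definition}

We will estimate the moments of $Z$ for a fixed weighting, and then take a union
bound over a net of weightings. Ghosh, Hangleiter and Helsen \cite{GHH} used this
general plan to show that uniformly random graph states are almost maximally
entangled. To make the independence number of $H$ appear in the moments, we need
a lemma about binary codes.

If $W$ is a subspace of $GF(2)^{r}$, let $\mathrm{first}(W)$ be the set of
indices that occur as the first nonzero coordinate of a vector of $W$. Define
$\mathrm{last}(W)$ similarly, and let
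$J(W)=\mathrm{first}(W)\cap\mathrm{last}(W)$. Part (a) below is a form of the
information-set bound of \cite{DZ}. Part (b) is the reason for choosing these two
particular information sets.

\begin{lemma}
\label{codes}Let $W$ and $W^{\prime}$ be subspaces of $GF(2)^{r}$.

(a) If $z\in\mathbb{C}^{2}$ is a unit vector then
\[
\sum_{c\in W}\prod_{j=1}^{r}|z(c_{j})|\leq2^{|J(W)|/2}.
\]

(b) If $W$ and $W^{\prime}$ are orthogonal then
$J(W)\cap J(W^{\prime})=\emptyset$.
\end{lemma}

\begin{proof}
Let $S=\mathrm{first}(W)$ and $T=\mathrm{last}(W)$. Every nonzero vector of $W$
has a nonzero coordinate in $S$ and one in $T$, so restriction to either set is
injective on $W$. Omit the factors with $j\notin S\cup T$, which are at most 1,
and apply the Cauchy--Schwarz inequality. The sum in (a) is then at most
\[
\Big(\sum_{c\in GF(2)^{S}}\ \prod_{j\in S}|z(c_{j})|^{2}\Big)^{1/2}
\Big(\sum_{c\in GF(2)^{T}}\ \prod_{j\in T-S}|z(c_{j})|^{2}\Big)^{1/2}
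=2^{|S\cap T|/2}.
\]

For (b), suppose $j\in J(W)\cap J(W^{\prime})$. Some $c\in W$ has its first
nonzero coordinate at $j$, and some $c^{\prime}\in W^{\prime}$ has its last
nonzero coordinate at $j$. Their supports meet only in $j$, so
$c\cdot c^{\prime}=1$, a contradiction.
\end{proof}

\begin{proposition}
\label{moments}Let $H$ have $N$ vertices, and let $G$ be its random $t$-fold
blow-up. For every fixed unit weighting $w$ and every positive integer $k$,
\[
\mathbb{E}\,|Z(G,w)|^{2k}\leq2^{4k^{2}N+kt\alpha(H)}.
\]
\end{proposition}

\begin{proof}
Expand $Z(G,w)^{k}\,\overline{Z(G,w)}^{\,k}$. A term of the expansion assigns a
vector $c^{v}\in GF(2)^{2k}$ to each vertex $v$ of $G$. It is the product of
\[
\prod_{uv\in E(G)}(-1)^{c^{u}\cdot c^{v}}
\]
and a coefficient that does not depend on $E(G)$ and has modulus
$\prod_{v}\prod_{j}|w_{v}(c_{j}^{v})|$. The displayed sign has expectation 1 if
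$c^{u}\cdot c^{v}=0$ for every possible edge $uv$, and expectation 0 otherwise.

For $a\in V(H)$ let $W_{a}$ be the span of $c^{(a,1)},\ldots,c^{(a,t)}$. A term
can contribute to the expectation only if $W_{a}$ and $W_{b}$ are orthogonal
whenever $ab\in E(H)$. Call a family of subspaces $(W_{a})$ with this property
\emph{admissible}. By Lemma \ref{codes} (a),
\[
\mathbb{E}\,|Z(G,w)|^{2k}
\leq\sum_{(W_{a})}\ \prod_{a\in V(H)}\ \prod_{i=1}^{t}\ \sum_{c\in W_{a}}\
\prod_{j=1}^{2k}|w_{(a,i)}(c_{j})|
\leq\sum_{(W_{a})}2^{(t/2)\sum_{a}|J(W_{a})|},
\]
where $(W_{a})$ ranges over the admissible families.

For an admissible family and any $j\in\{1,\ldots,2k\}$, Lemma \ref{codes} (b)
shows that $\{a:j\in J(W_{a})\}$ is independent in $H$. Therefore
$\sum_{a}|J(W_{a})|\leq2k\alpha(H)$. Finally, each subspace of $GF(2)^{2k}$ is
spanned by $2k$ vectors, so there are at most $2^{4k^{2}N}$ families.
\end{proof}

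\begin{theorem}
\label{blowup}Let $H$ have $N\geq1$ vertices, let $t\geq2$, and let $G$ be the
random $t$-fold blow-up of $H$. With probability at least $1-2^{-Nt}$,
\[
t\tau(H)-12N\sqrt{t\log(4t)}\ \leq\ E_{g}(G)\ \leq\ t\tau(H).
\]
\end{theorem}

\begin{proof}
The upper bound always holds, as $E_{g}(G)\leq\tau(G)\leq t\tau(H)$.

Let $n=Nt$ and $L=\log(4t)$. By the usual volume argument there is a set
$\mathcal{N}$ of at most $(1+2t)^{4}\leq(3t)^{4}$ unit vectors in
$\mathbb{C}^{2}$ such that every unit vector is within distance $1/t$ of one of
them. If $\ell$ is a linear functional on $\mathbb{C}^{2}$ then
$\Vert\ell\Vert\leq\max_{z\in\mathcal{N}}|\ell(z)|+\Vert\ell\Vert/t$. As $Z$ is
linear in each $w_{v}$, we may replace the weights by elements of $\mathcal{N}$
one at a time, keeping at least a fraction $1-1/t$ of $|Z|$ at each step. Since
$(1-1/t)^{-t}\leq4$, this shows that
\begin{equation}
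\mu(G)\leq16^{N}\max_{w\in\mathcal{N}^{V(G)}}|Z(G,w)|^{2}. \label{net}
\end{equation}

Let $k=\lceil\sqrt{tL}\,\rceil$ and $s=4kN+4nL/k$. By Proposition
\ref{moments} and Markov's inequality, the probability that the maximum in
(\ref{net}) exceeds $2^{t\alpha(H)+s}$ is at most
\[
(3t)^{4n}\,2^{4k^{2}N-ks}=(3/4)^{4n}<2^{-n}.
\]
Now $s\leq8N\sqrt{tL}+4N$ and $\sqrt{tL}>2$. Outside the exceptional event we
therefore have
\[
\log\mu(G)\leq t\alpha(H)+s+4N\leq t\alpha(H)+12N\sqrt{tL}.
\]
Subtracting from $n$ gives the lower bound.
\end{proof}

\section{Approximation}

We say that an algorithm \emph{estimates} a graph parameter $f\geq0$
\emph{within a factor of} $c$ if its output lies between $f(G)$ and $cf(G)$.

\begin{theorem}
\label{reduction}Let $1\leq c<c^{\prime}$. If $E_{g}$ can be estimated within a
factor of $c$ in polynomial time, then $\tau$ can be estimated within a factor of
$c^{\prime}$ in randomized polynomial time.
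\end{theorem}

\begin{proof}
Let $\delta=1-c/c^{\prime}$, and let $H$ be a graph with $N$ vertices and at
least one edge. Choose $t=O(N^{3})$, with $t\geq2$, so that
$12N\sqrt{t\log(4t)}\leq\delta t$. Let $G$ be the random $t$-fold blow-up of
$H$. As $\tau(H)\geq1$, Theorem \ref{blowup} shows that
\[
(1-\delta)t\tau(H)\leq E_{g}(G)\leq t\tau(H)
\]
with probability at least $1-2^{-Nt}$. When this holds, dividing the estimate of
$E_{g}(G)$ by $(1-\delta)t$ produces a number between $\tau(H)$ and
$c^{\prime}\tau(H)$.
\end{proof}

Approximating $\tau$ within any fixed factor $c<\sqrt{2}$ is NP-hard, by the work
of Khot, Minzer and Safra \cite{KMS}. Khot and Regev \cite{KR} proved the same
for every fixed $c<2$ assuming the Unique Games Conjecture, and the recent
preprint \cite{O} gives the factor 2 without that assumption.

\begin{corollary}
\label{hard}Suppose $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Then no
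polynomial-time algorithm estimates $E_{g}$ within a fixed factor $c<\sqrt{2}$.
Granting either the Unique Games Conjecture or the theorem of \cite{O}, none does
so within a fixed factor $c<2$.
\end{corollary}

For $\tau$, the factor 2 is achieved by a maximal matching. That method fails
for $E_{g}$, as Proposition \ref{rank} gives $E_{g}(K_{n})=1$ for all $n\geq2$.
A maximal full set can be used instead.

\begin{theorem}
\label{algorithm}Suppose $R\subseteq V(G)$ is full, and $R\cup\{v\}$ is not full
for any $v\notin R$. Then
\[
|R|\leq E_{g}(G)\leq2|R|.
\]
Consequently $E_{g}$ can be estimated within a factor of 2 in deterministic
polynomial time.
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{rank} (a).

Let $V=V(G)$, $n=|V|$ and $r=|R|$, and let $U$ be the row space of $A[R,V-R]$.
Let $T$ be the set of $v\in V-R$ such that the standard basis vector $e_{v}$
lies in $U$, and let $S=V-R-T$. The kernel of the map that restricts vectors of
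$U$ to $S$ is spanned by the $e_{v}$ with $v\in T$. Its image $U_{S}$ therefore
has dimension $r-|T|$.

Suppose $v\in S$. As $R\cup\{v\}$ is not full, the rows of
$A[R\cup\{v\},V-R-v]$ are dependent. The rows indexed by $R$ are independent in
this matrix, because $e_{v}\notin U$. Hence row $v$ of $A$ agrees on $V-R-v$ with
some element of $U$. In particular, row $v$ of $A[S]$ can be made into an element
of $U_{S}$ by changing at most its diagonal entry.

It follows that there is a diagonal matrix $D$ for which $A[S]+D$ has rank at
most $r-|T|$. Its nullity is at least
\[
(n-r-|T|)-(r-|T|)=n-2r,
\]
so $E_{g}(G)\leq2r$ by Proposition \ref{rank} (b).

A suitable set $R$ is found by starting with the empty set and adding vertices
as long as fullness can be maintained. Each test is a rank computation over
$GF(2)$.
\end{proof}

The proof also finds, in polynomial time, a product state whose squared overlap
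with the graph state is at least $2^{-2|R|}$. A stabilizer state given by
generators of its stabilizer can be converted to a locally equivalent graph state
in polynomial time \cite{VDD}. Thus Theorem \ref{algorithm} applies to every
stabilizer state of qubits, and under the hypotheses of Corollary \ref{hard} the
factor 2 is best possible.

\bigskip

The reduction in Corollary \ref{nphard} is deterministic, but the one in Theorem
\ref{reduction} is not. We have not found a polynomial-time construction of
blow-ups that satisfy Theorem \ref{blowup}; one would allow the hypothesis of
Corollary \ref{hard} to be weakened to $\mathrm{P}\neq\mathrm{NP}$. Our methods
also do not determine the Schmidt measure, which is defined by tensor rank. The
state of $C_{2k+1}$ has tensor rank at most $3\cdot2^{k-1}$ \cite{SMSC}, so by
Corollary \ref{cycles} its Schmidt measure is strictly smaller than its geometric
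entanglement for every $k\geq3$.

\end{document}
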